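\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,hmargin=2.6cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Hole}{{\rm Hole}}

\begin{document}

\title{Hole probability for hyperbolic Gaussian analytic functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buckley, Nishry, Peled and Sodin estimated the probability that the hyperbolic Gaussian analytic function of intensity $L$ has no zeroes in $\{|z|\le r\}$, as $r\uparrow1$. We give a short, self-contained proof of their theorem in all three regimes $L<1$, $L=1$ and $L>1$. For $L<1$ their upper and lower bounds differ by a factor of two in the exponent. A separate argument at the end of the paper closes this gap.
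\end{abstract}

\section{Introduction}

Let $(\zeta_n)$ be independent standard complex Gaussian random variables, with density $\pi^{-1}e^{-|z|^2}$. The hyperbolic Gaussian analytic function of intensity $L>0$ is
\[
F_L(z)=\sum_{n\ge0}\zeta_na_nz^n,\qquad a_n^2=\frac{L(L+1)\cdots(L+n-1)}{n!}\,.
\]
It is analytic in the unit disk $\bD$, and the law of its zero set is preserved by the automorphisms of $\bD$, see~\cite{HKPV}. We are interested in how fast the probability of the event
\[
\Hole(r)=\bigl\{F_L\text{ has no zeroes in }r\bar\bD\bigr\}
\]
decays as $r\uparrow1$.

\subsection{The main result}

We give a new proof of the main theorem of~\cite{BNPS}.

\begin{theorem}\label{thm:main}
As $r\uparrow1$,

\smallskip\noindent{\rm(i)} if $0<L<1$, then
\[
\frac{1-L-o(1)}{2^{L+1}}\,\frac1{(1-r)^L}\log\frac1{1-r}\le-\log\bP[\Hole(r)]\le\frac{1-L+o(1)}{2^{L}}\,\frac1{(1-r)^L}\log\frac1{1-r}\,;
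\]
{\rm(ii)} if $L=1$, then
\[
-\log\bP[\Hole(r)]=\frac{\pi^2+o(1)}{12}\,\frac1{1-r}\,;
\]
{\rm(iii)} if $L>1$, then
\[
-\log\bP[\Hole(r)]=\frac{(L-1)^2+o(1)}4\,\frac1{1-r}\log^2\frac1{1-r}\,.
\]
\end{theorem}

\subsection{Previous work}

\subsubsection{The case $L\ne1$}
Parts (i) and (iii) are due to Buckley, Nishry, Peled and Sodin~\cite{BNPS}, who built on the work of Sodin and Tsirelson~\cite{ST} and Nishry~\cite{Nishry} on entire functions. We know of no other proof.

We keep several ideas of~\cite{BNPS}. For the upper bounds, these are the combination of Jensen's formula with negative moments at roots of unity, the diagonalization of the covariance matrix, the determinant estimate for $L>1$, and, for $L<1$, splitting off a summand with independent values and dividing by what remains. For the lower bounds, they are the dominating constant term, the use of a Gaussian correlation inequality, and the comparison with a series having smaller variances. Everything we need from this list is proved below.

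\subsubsection{The case $L=1$}
Part (ii) is due to Peres and Vir\'ag~\cite{PV}, who showed that the zeroes of $F_1$ are determinantal; it is quoted in~\cite{BNPS} without proof. We include an elementary derivation. It follows Krishnapur's idea~\cite{Krishnapur} of approximating $F_1$ by random Blaschke products. In place of truncated unitary matrices it uses the Szeg\H{o} recursion with independent coefficients, as in Killip and Kozhan~\cite{KK}.

\subsection{Comments on the proof}

\subsubsection{}
The proof is shorter than that of~\cite{BNPS} for three reasons.

First, we never approximate Jensen's integral by a finite sum. It is exactly an average of such sums, and convexity is enough to exploit this (Lemma~\ref{lem:average}). The a priori bounds on the maximum and minimum modulus and the polynomial approximation of $1/F_L$ are then unnecessary. Basu, Dembo, Feldheim and Zeitouni~\cite{BDFZ} pass from logarithmic integrals to fractional moments in a similar way for stationary processes.

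Second, for $L<1$ we bound the conditional hole probability in terms of an $L^2$-norm rather than $|F_L(0)|$. The resulting inequality~\eqref{eq:key} replaces the three cases treated in~\cite{BNPS}, along with the pointwise control of the remainder that they require.

Third, both lower bounds follow from a single estimate (Lemma~\ref{lem:lower}).

\subsubsection{}
The gap in (i) was left open in~\cite{BNPS}. Theorem~\ref{thm:sharp}, in the last section, shows that the right-hand side of (i) is the true asymptotics. This appears to be new. The proof of Theorem~\ref{thm:main} does not use it.

\subsubsection*{Notation}
\begin{itemize}
\item We put $\delta=1-r$ and $\ell=\log\frac1\delta$, and assume that $\delta$ is small. Positive constants $c,C$ depend at most on $L$ and may change from line to line.
\item We work with $f(z)=F_L(rz)=\sum_{n\ge0}\xi_nz^n$, which is analytic near $\bar\bD$. Thus $\Hole(r)$ means that $f\ne0$ on $\bar\bD$. The variances $v_n=\bE|\xi_n|^2=a_n^2r^{2n}$ satisfy $v_0=1$ and
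\begin{equation}\label{eq:v}
c(n+1)^{L-1}r^{2n}\le v_n\le C(n+1)^{L-1}r^{2n}.
\end{equation}
For $L<1$ they decrease, since $a_{n+1}^2/a_n^2=(n+L)/(n+1)$.
\item $\sigma^2=\sum_n v_n=(1-r^2)^{-L}=(1+o(1))(2\delta)^{-L}$.
\item A \emph{Gaussian series with variances} $(w_n)$, where $0\le w_n\le v_n$, is a random function distributed as $\sum\zeta_n\sqrt{w_n}\,z^n$. The letter $\zeta$ stands for a standard complex Gaussian variable.
\item $\mu$ is the uniform probability measure on the unit circle $\bT$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. Once a positive integer $N$ has been chosen, $\omega=e^{2\pi{\rm i}/N}$.
\end{itemize}

\section{Idea of the proof}

\subsection{Upper bounds on the hole probability}
On the hole event, $\int\log|f|\dd\mu=\log|f(0)|$. We divide $f$ by something that makes this integral non-positive. Lemma~\ref{lem:average} then reduces the problem to a negative moment of $N$ values of the quotient.

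For $L>1$ we divide by a constant that $|f(0)|$ is very unlikely to exceed. For $L<1$ we write $f=H+G$, where $G(0)=0$ and $G$ has independent values at $N\approx1/\delta$ equally spaced points, and we divide by $H$. The conditional probability of a hole given $H$ turns out to be at most about $\exp(-Ne^{-2\|H\|^2/\sigma^2})$. This is negligible unless $\|H\|^2$ is at least about $\frac12(1-L)\sigma^2\ell$, and the tail of $\|H\|^2$ gives the bound in (i).

\subsection{Lower bounds on the hole probability}
We make $|f(0)|$ larger than $|f-f(0)|$ throughout the disk. For $L<1$ the main cost is that of making $|f(0)|$ large. For $L>1$ it is that of reducing to $1$ the variances $v_n$ that exceed $1$.

\section{Preliminaries}

\subsection{Averaging over rotations}

\begin{lemma}\label{lem:average}
Let $h\not\equiv0$ be a random function, meromorphic near $\bar\bD$. Let $\theta>0$, and let $b$ be a non-random continuous function on $\bT$ such that
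\[
\bE\prod_{j=1}^N|h(\omega^j\tau)|^{-\theta}\le e^{b(\tau)}\qquad\text{for almost every }\tau\in\bT.
\]
Then $\bP\bigl[\int\log|h|\dd\mu\le0\bigr]\le\exp\int b\dd\mu$.
\end{lemma}

\begin{proof}
Put $X(\tau)=-\theta\sum_j\log|h(\omega^j\tau)|-b(\tau)$, so that $\bE\int e^X\dd\mu\le1$. If $\int\log|h|\dd\mu\le0$, then, by convexity and the rotation invariance of $\mu$,
\[
\int e^X\dd\mu\ge\exp\int X\dd\mu\ge\exp\Bigl(-\int b\dd\mu\Bigr).
\]
Apply Markov's inequality.
\end{proof}

\subsection{The covariance matrix}

\begin{lemma}\label{lem:cov}
Let $g$ be a Gaussian series with variances $(w_n)$, and let $|z|\le1$. The covariance matrix of $(g(\omega^jz))_{1\le j\le N}$ has the eigenvalues
\[
N\sum_{n\equiv m\ ({\rm mod}\ N)}w_n|z|^{2n},\qquad 0\le m<N.
\]
\end{lemma}

\begin{proof}
This vector is the image, under the unitary matrix $(\omega^{jm}/\sqrt N)$, of the vector with the independent entries $\sqrt N\sum_{n\equiv m}\zeta_n\sqrt{w_n}\,z^n$.
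\end{proof}

\subsection{A negative moment}

\begin{lemma}\label{lem:moment}
There is an absolute constant $C_0\ge1$ such that, for $t>0$, $0<\e<1$ and $0<\theta\le\frac12$,
\[
\log\bE|1+\zeta/t|^{-\theta}\le C_0\theta^2-\tfrac18\e\theta\,e^{-(1+\e)t^2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi(x)=\int|1+x\tau|^{-\theta}\dd\mu(\tau)$. For $0\le x\le1$, the function $y(\tau)=\log|1+x\tau|$ has mean zero, and $|y|\le\log(4/|1+\tau|)$ because $\frac12|1+\tau|\le|1+x\tau|\le2$. Integrating the inequality $e^{-\theta y}\le1-\theta y+\theta^2y^2e^{|y|/2}$, we get $\varphi(x)\le1+C_0\theta^2$. For $x>1$ we have $\varphi(x)=x^{-\theta}\varphi(1/x)$. Therefore
\[
\bE|1+\zeta/t|^{-\theta}=\bE\,\varphi(|\zeta|/t)\le(1+C_0\theta^2)\,\bE\min\bigl\{1,(t/|\zeta|)^\theta\bigr\}.
\]
On the event $|\zeta|^2>(1+\e)t^2$, which has probability $e^{-(1+\e)t^2}$, the minimum is at most $(1+\e)^{-\theta/2}\le1-\frac18\e\theta$. The lemma follows.
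\end{proof}

\subsection{A dominating constant term}

We use the complex form of the Khatri--\v{S}id\'ak inequality: if $X_1,\dots,X_J$ are linear combinations of the $\zeta_n$, then
\begin{equation}\label{eq:sidak}
\bP\bigl[\max_j|X_j|\le x\bigr]\ge\prod_j\bP\bigl[|X_j|\le x\bigr].
\end{equation}
Here is the standard proof. By Anderson's inequality~\cite{Anderson}, if $Y$ is a centered Gaussian vector, $a$ is a fixed vector and $\mathcal K$ is a symmetric convex set, then $\bP[ta+Y\in\mathcal K]$ is non-increasing in $t\ge0$. Write $(X_2,\dots,X_J)=X_1a+Y$ with $Y$ independent of $X_1$. By Anderson's inequality and rotation invariance, $\bP[\max_{j\ge2}|X_j|\le x\mid X_1]$ is a non-increasing function of $|X_1|$. It is therefore non-negatively correlated with the indicator of $\{|X_1|\le x\}$, and~\eqref{eq:sidak} follows by induction.

\begin{lemma}\label{lem:lower}
Put $K=\lceil(L+2)\ell/\delta\rceil$, $V=\min\{K,\sigma^2\}$ and $S=\sum_{n=1}^K\log_+v_n$. Uniformly in $u\ge1$,
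\[
-\log\bP[\Hole(r)]\le S+(1+o(1))uV+CK\ell e^{-u}.
\]
\end{lemma}

\begin{proof}
Let $Q(z)=\sum_{n=1}^K\xi_nz^n$, and let $z_1,\dots,z_J$ be the roots of unity of order $J=K\lceil\ell\rceil$. Bernstein's inequality $\max_\bT|Q'|\le K\max_\bT|Q|$ gives $\max_{\bar\bD}|Q|\le(1-\pi/\ell)^{-1}\max_j|Q(z_j)|$. Hence $\Hole(r)$ contains the intersection of the three independent events
\[
|\xi_0|>\frac{\sqrt{uV}}{1-\pi/\ell}+1,\qquad\sum_{n>K}|\xi_n|\le1,\qquad\max_j|Q(z_j)|^2\le uV.
\]
The first has probability $e^{-(1+o(1))uV}$, since $V\to\infty$. The second has probability $1-o(1)$, since by~\eqref{eq:v}
\[
\bE\sum_{n>K}|\xi_n|\le Ce^{-\delta K/2}\sum_{n\ge1}n^{(L-1)/2}e^{-\delta n/2}\le C\delta^{(L+2)/2}\delta^{-(L+1)/2}\to0.
\]
For the third, let $\widetilde Q$ be defined like $Q$, with the variances $\min\{v_n,1\}$ in place of $v_n$. The joint density of the coefficients of $Q$ is everywhere at least $e^{-S}$ times that of the coefficients of $\widetilde Q$, and each $\widetilde Q(z_j)$ has variance at most $V$. By~\eqref{eq:sidak}, the third event has probability at least $e^{-S}(1-e^{-u})^J\ge\exp(-S-2Je^{-u})$.
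\end{proof}

\section{The upper bound for $0<L<1$}\label{sec:upper-small}

\subsection{Splitting $f$}
In this section we use the next lemma with $\rho=1$. Other radii appear only in Section~\ref{sec:sharp}.

\begin{lemma}\label{lem:split}
Let $0<L<1$, $N\ge1$, $0<\rho\le1$ and $s^2=\sum_{n\ge2N}v_n\rho^{2n}$. One can realize $f$ as a sum $H+G$ of independent Gaussian series such that

\smallskip\noindent{\rm(a)} $G$ has no terms of degree less than $N$, and for each $z$ with $|z|=\rho$ the values $G(\omega^jz)$, $1\le j\le N$, are independent with variance $s^2$;

\smallskip\noindent{\rm(b)} $\bP[\|H\|^2>x]\le\exp\bigl(-(1-\e)x+\sigma^2/\e\bigr)$ for $x>0$ and $0<\e<1$.
\end{lemma}

\begin{proof}
The sequence $v_n\rho^{2n}$ decreases, so for $N\le m<2N$,
\[
\lambda_m:=N\sum_{k\ge0}v_{m+kN}\rho^{2(m+kN)}\ge\sum_{n\ge m}v_n\rho^{2n}\ge s^2.
\]
Put $w_{m+kN}=v_{m+kN}\,s^2/\lambda_m$ for these $m$ and all $k\ge0$, and $w_n=0$ for $n<N$. Let $G$ and $H$ be independent Gaussian series with variances $(w_n)$ and $(v_n-w_n)$. By Lemma~\ref{lem:cov}, all eigenvalues of the covariance matrix of the values in (a) equal $s^2$, which proves (a).

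Since $\|H\|^2$ is a sum of independent exponential variables with means at most $v_n\le1$,
\[
\bE e^{(1-\e)\|H\|^2}\le\prod_{n\ge0}\frac1{1-(1-\e)v_n}\le\prod_{n\ge0}\Bigl(1+\frac{v_n}\e\Bigr)\le e^{\sigma^2/\e}.
\]
Markov's inequality gives (b).
\end{proof}

\subsection{Conditioning on $H$}
Fix $0<A<\frac12(1-L)$ and $0<\e<1$ with $2(1+\e)A<1-L$. Apply Lemma~\ref{lem:split} with $\rho=1$ and $N=\lfloor1/(\delta\ell)\rfloor$. By~\eqref{eq:v}, $\sigma^2-s^2\le CN^L=o(\sigma^2)$. On the hole event,
\[
\int\log|f|\dd\mu=\log|f(0)|=\log|H(0)|\le\int\log|H|\dd\mu,
\]
so the function $h=f/H=1+G/H$ satisfies $\int\log|h|\dd\mu\le0$.

Condition on $H$. For all but finitely many $\tau\in\bT$, the values $h(\omega^j\tau)$ are independent and distributed as $1+\zeta/t_j$ with $t_j=|H(\omega^j\tau)|/s$. Lemmas~\ref{lem:average} and~\ref{lem:moment} give, for $0<\theta\le\frac12$,
\[
\log\bP[\Hole(r)\mid H]\le N\Bigl(C_0\theta^2-\tfrac18\e\theta\int e^{-(1+\e)|H|^2/s^2}\dd\mu\Bigr).
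\]
By convexity, the integral is at least $q=e^{-(1+\e)\|H\|^2/s^2}$. Taking $\theta=\e q/(16C_0)$, we obtain
\begin{equation}\label{eq:key}
\bP[\Hole(r)\mid H]\le\exp\Bigl(-c\e^2Ne^{-2(1+\e)\|H\|^2/s^2}\Bigr).
\end{equation}

We use~\eqref{eq:key} when $\|H\|^2\le As^2\ell$, and Lemma~\ref{lem:split}(b) otherwise:
\[
\bP[\Hole(r)]\le\exp\bigl(-c\e^2N\delta^{2(1+\e)A}\bigr)+\exp\bigl(-(1-\e)As^2\ell+\sigma^2/\e\bigr).
\]
Since $1-2(1+\e)A>L$, we have $N\delta^{2(1+\e)A}/(\sigma^2\ell)\to\infty$. Thus the second term dominates, and
\[
-\log\bP[\Hole(r)]\ge\bigl((1-\e)A-o(1)\bigr)\sigma^2\ell.
\]
Letting $\e\downarrow0$ and $A\uparrow\frac12(1-L)$, we get the left-hand inequality in (i). \hfill$\Box$

\section{The lower bound for $0<L<1$}\label{sec:lower-small}

Here $v_n\le1$, so $S=0$. Lemma~\ref{lem:lower} with $u=(1-L)\ell+2\log\ell$ gives
\[
-\log\bP[\Hole(r)]\le(1-L+o(1))\sigma^2\ell+C\delta^{-L}=(1-L+o(1))\sigma^2\ell,
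\]
which is the right-hand inequality in (i). \hfill$\Box$

\section{The upper bound for $L>1$}

Put
\[
N=\Bigl\lfloor\frac{(L-1)\ell}{2\delta}\Bigr\rfloor,\qquad T=\ell\sqrt N,\qquad\theta=2-\frac2\ell,\qquad\Lambda=N\sigma^2.
\]
For $\tau\in\bT$, let $\Sigma$ be the covariance matrix of $(f(\omega^j\tau))_{1\le j\le N}$. By Lemma~\ref{lem:cov}, its eigenvalues are at most $\Lambda$, and $\det\Sigma\ge N^N\prod_{n<N}v_n$. The density of this vector at $x\in\bC^N$ is therefore at most $(\pi^N\det\Sigma)^{-1}e^{-|x|^2/\Lambda}$. Since
\[
\frac1\pi\int_\bC|z|^{-\theta}e^{-|z|^2/\Lambda}\dd^2z=\Lambda^{1/\ell}\,\Gamma(1/\ell)\le C\ell,
\]
it follows that
\[
\bE\prod_{j=1}^N\Bigl|\frac{f(\omega^j\tau)}T\Bigr|^{-\theta}\le\frac{T^{2N}(C\ell)^N}{\det\Sigma}\le\frac{(C\ell^3)^N}{\prod_{n<N}v_n}\,.
\]
On the hole event, either $|f(0)|>T$ or $\int\log|f/T|\dd\mu\le0$. By Lemma~\ref{lem:average} with $h=f/T$,
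\[
\bP[\Hole(r)]\le e^{-N\ell^2}+\frac{(C\ell^3)^N}{\prod_{n<N}v_n}\,.
\]
Finally, \eqref{eq:v} and $\log N=\ell+O(\log\ell)$ give
\[
\sum_{n<N}\log v_n=(L-1)N\ell-\delta N^2+O(N\log\ell)=\frac{(L-1)^2+o(1)}4\,\frac{\ell^2}\delta\,.
\]
As $N\log(C\ell^3)=o(\ell^2/\delta)$ and $N\ell^2\ge c\ell^3/\delta$, this proves the inequality $\ge$ in (iii). \hfill$\Box$

\section{The lower bound for $L>1$}

For $n\le K$, \eqref{eq:v} gives $\log v_n\le(L-1)\ell-2\delta n+C\log\ell$. Hence
\[
S\le\int_0^\infty\bigl((L-1)\ell-2\delta x\bigr)_+\dd x+CK\log\ell=\frac{(L-1)^2}4\,\frac{\ell^2}\delta+CK\log\ell.
\]
Lemma~\ref{lem:lower} with $u=\log\ell$ gives $-\log\bP[\Hole(r)]\le S+CK\log\ell$. Since $K\log\ell=o(\ell^2/\delta)$, this proves the inequality $\le$ in (iii). \hfill$\Box$

\section{The hole probability for $L=1$}

We prove the formula of Peres and Vir\'ag,
\begin{equation}\label{eq:PV}
\bP[\Hole(r)]=\Pi(r):=\prod_{k\ge1}(1-r^{2k}),\qquad0<r<1.
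\end{equation}
It implies (ii), because by monotone convergence
\[
-(1-r^2)\log\Pi(r)=\sum_{m\ge1}\frac1m\cdot\frac1{r^{-2}+r^{-4}+\dots+r^{-2m}}\longrightarrow\frac{\pi^2}6\qquad\text{as }r\uparrow1.
\]

\subsection{Random polynomials with all zeroes in the disk}
Let $\mathcal P_n\subset\bC^n$ be the set of monic polynomials of degree $n$ with all zeroes in $\bD$, each identified with the vector of its non-leading coefficients. Let $\Phi_n$ be uniformly distributed on $\mathcal P_n$. The joint density of its zeroes on $\bD^n$ is proportional to the Jacobian of the map from zeroes to coefficients, which is $|\det(z_j^{k-1})_{j,k\le n}|^2$. Monomials are orthogonal on any disk or annulus $\Omega$ centered at $0$, so the integral of this Jacobian over $\Omega^n$ equals $n!\prod_{k=1}^n\int_\Omega|z|^{2k-2}\dd^2z$. Consequently,
\begin{equation}\label{eq:finite}
\bP[\Phi_n\ne0\text{ on }r\bar\bD]=\prod_{k=1}^n(1-r^{2k}).
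\end{equation}

For $\Phi\in\mathcal P_n$ put $\Phi^*(z)=z^n\overline{\Phi(1/\bar z)}$. This polynomial has no zeroes in $\bar\bD$, and $|\Phi^*|=|\Phi|$ on $\bT$. By Rouch\'e's theorem, the classical Schur--Cohn map
\[
(\gamma,\Psi)\mapsto\Phi=z\Psi+\gamma\Psi^*
\]
is a bijection from $\bD\times\mathcal P_{n-1}$ to $\mathcal P_n$, with inverse $\gamma=\Phi(0)$, $z\Psi=(\Phi-\gamma\Phi^*)/(1-|\gamma|^2)$. For fixed $\gamma$, the coefficients of $z,\dots,z^{n-1}$ in $\Phi$ form the vector $(I+R)\Psi$, where $R$ reverses and conjugates a vector in $\bC^{n-1}$ and multiplies it by $\gamma$. We have $R^2=|\gamma|^2I$, and multiplication by ${\rm i}$ exchanges the eigenspaces of $R$ for $\pm|\gamma|$. So the real Jacobian of the map is $(1-|\gamma|^2)^{n-1}$.

We may therefore generate $\Phi_n$ by the recursion
\[
\Phi_0=1,\qquad\Phi_n=z\Phi_{n-1}+\gamma_n\Phi_{n-1}^*,
\]
where the $\gamma_n$ are independent, with densities $\frac n\pi(1-|\gamma|^2)^{n-1}$ on $\bD$. We also set $\gamma_0=1$. Then $\bE|\gamma_n|^2=1/(n+1)$, and $\sqrt n\,\gamma_n\to\zeta$ in distribution.

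\subsection{Passing to the limit}
The Blaschke products $B_n=\Phi_n/\Phi_n^*$ satisfy
\begin{equation}\label{eq:B}
B_n=\frac{\gamma_n+zB_{n-1}}{1+\bar\gamma_nzB_{n-1}},\qquad\text{that is,}\qquad B_n=\gamma_n+zB_{n-1}-\bar\gamma_nzB_{n-1}B_n.
\end{equation}
Since $|a+b|/|1+\bar ab|\le|a|+|b|$ for $a,b\in\bD$, iteration gives $|B_n(z)|\le\sum_{k=0}^n|\gamma_{n-k}||z|^k$. Thus, for $\rho<1$,
\[
\bE\max_{\rho\bar\bD}|\sqrt n\,B_n|\le\sum_{k\ge0}\sqrt{k+1}\,\rho^k<\infty.
\]
By Montel's theorem, $(\sqrt n\,B_n)$ is tight in the space of analytic functions on $\bD$. Moreover, the last term in~\eqref{eq:B} is $O(n^{-3/2})$ in probability, locally uniformly. By induction on $k$, the $k$-th Taylor coefficient of $B_n$ is then $\gamma_{n-k}+O(n^{-3/2})$ in probability. Hence $\sqrt n\,B_n\to F_1$ in distribution.

The set of analytic functions on $\bD$ without zeroes in $r\bar\bD$ is open. By Hurwitz's theorem, a non-zero function in its closure has no zeroes in $r\bD$. So~\eqref{eq:finite} yields
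\[
\bP[\Hole(r)]\le\Pi(r)\le\bP[\Hole(r')],\qquad0<r'<r<1.
\]
Since $\Pi$ is continuous, \eqref{eq:PV} follows. This completes the proof of Theorem~\ref{thm:main}. \hfill$\Box$

\section{The exact constant for $0<L<1$}\label{sec:sharp}

The loss in (i) comes from the factor $2$ in~\eqref{eq:key}. It can be avoided by detecting zeroes locally: if a zero-free function is very small at one point and not small at a neighbouring point, then it is very large somewhere nearby.

\begin{theorem}\label{thm:sharp}
For $0<L<1$, as $r\uparrow1$,
\[
-\log\bP[\Hole(r)]=\frac{1-L+o(1)}{2^L}\,\frac1{(1-r)^L}\log\frac1{1-r}\,.
\]
\end{theorem}

\subsection{Beginning the proof}
By Section~\ref{sec:lower-small}, only the upper bound on the probability is needed. Fix $0<A<1-L$ and a small $\e>0$ with $(1+\e)A<1-L$. Apply Lemma~\ref{lem:split} with $N=2\lfloor\e/\delta\rfloor$ and $\rho=1-\e\delta$. Then
\[
s^2\ge(1-r^2\rho^2)^{-L}-CN^L\ge(1-C\e^L)\sigma^2\ge\tfrac12\sigma^2.
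\]
Put $M=\sigma^2\ell^2$. We will find $D=D(\e)\ge1$ such that, for small $\delta$,
\begin{equation}\label{eq:goal}
\bP[\Hole(r)\mid H]\le2e^{-M/(8D)}\qquad\text{whenever }\|H\|^2\le As^2\ell.
\end{equation}
Together with Lemma~\ref{lem:split}(b), this gives $-\log\bP[\Hole(r)]\ge((1-\e)(1-C\e^L)A-o(1))\sigma^2\ell$. The theorem then follows on letting $\e\downarrow0$ and $A\uparrow1-L$.

From now on we fix $H$ as in~\eqref{eq:goal}, and all probabilities refer to $G$. Given $z_0$ with $|z_0|=\rho$, put $z_j=\omega^jz_0$, and let $p_j(\tau)=(1-\rho^2)/|\tau-z_j|^2$ be the Poisson kernel at $z_j$. Since $N(1-\rho)\ge\e^2$, there is $D=D(\e)\ge1$ with
\begin{equation}\label{eq:poisson}
D^{-1}p_j\le p_{j+1}\le Dp_j,\qquad\sum_{j=1}^Np_j\le N\sum_{k\in\mathbb Z}\rho^{|k|N}\le DN.
\end{equation}
The average of $\frac1N\sum_j\int|H|^2p_j\dd\mu$ over $z_0$ is $\|H\|^2$, so we may choose $z_0$ for which this quantity is at most $As^2\ell$. By subharmonicity and Markov's inequality, at least $\e N/2$ indices $j$ satisfy
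\begin{equation}\label{eq:good}
|H(z_j)|^2\le\int|H|^2p_j\dd\mu\le(1+\e)As^2\ell.
\end{equation}
Among them, choose a set $\mathcal J$ of at least $\e N/4$ indices of the same parity.

\subsection{There are many small values}
Let $\eta=e^{-\sqrt\ell}$, and let $Z$ count the indices $j\in\mathcal J$ for which the event
\[
E_j=\bigl\{|f(z_j)|\le\eta s,\ |f(z_{j+1})|\ge s\bigr\}
\]
occurs. These events are independent by Lemma~\ref{lem:split}(a). For every $w\in\bC$ we have $\bP[|w+\zeta|\le\eta]\ge\eta^2e^{-(|w|+\eta)^2}$ and $\bP[|w+\zeta|\ge1]\ge c$. By~\eqref{eq:good}, $\bP[E_j]\ge\delta^{(1+\e)A+o(1)}$. As $1-(1+\e)A>L$, we get $\bE Z\ge4M$ for small $\delta$, and so
\begin{equation}\label{eq:many}
\bP[Z<M]\le e^M\,\bE e^{-Z}\le e^{M-\bE Z/2}\le e^{-M}.
\end{equation}

\subsection{On the hole event, small values force large ones}
Suppose that $\Hole(r)$ and $E_j$ occur, where $j\in\mathcal J$. The function $U=\log|f/s|$ is harmonic near $\bar\bD$, and $0\le Dp_{j+1}-p_j\le D^2p_j$ by~\eqref{eq:poisson}. Using $U\le\log(1+|f|/s)$ and concavity, we get
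\[
\sqrt\ell\le DU(z_{j+1})-U(z_j)=\int U\,(Dp_{j+1}-p_j)\dd\mu\le D^2\log\Bigl(1+\int\frac{|f|}s\,p_j\dd\mu\Bigr).
\]
For small $\delta$ this implies $\int|f|p_j\dd\mu\ge3\ell s$, whereas $\int|H|p_j\dd\mu\le\ell s$ by~\eqref{eq:good}. Hence $W=(|G|/s-\ell)_+$ satisfies $\int Wp_j\dd\mu\ge1$, and so $\int W^2p_j\dd\mu\ge1$. Summing over such $j$ and using~\eqref{eq:poisson}, we find that
\begin{equation}\label{eq:few}
Z\le DN\|W\|^2\qquad\text{on }\Hole(r).
\end{equation}

It remains to apply Gaussian concentration~\cite{Ledoux}: if a real function $Y$ of independent standard complex Gaussian variables is $\kappa$-Lipschitz in the Euclidean norm, then $\bP[Y\ge\bE Y+y]\le e^{-y^2/\kappa^2}$ for $y>0$. The coefficients of $G$ have variances at most $v_N\le\sigma^2/N\le2s^2/N$, so $Y=\|W\|$ is such a function, with $\kappa^2=2/N$. On $\bT$ the variance of $G/s$ is at most $2$, so $\bE Y^2\le2e^{-\ell^2/2}\le M/(4DN)$ for small $\delta$. Taking $y^2=M/(4DN)$, we obtain
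\[
\bP\bigl[DN\|W\|^2\ge M\bigr]\le\bP[Y\ge\bE Y+y]\le e^{-M/(8D)}.
\]
With~\eqref{eq:many} and~\eqref{eq:few}, this proves~\eqref{eq:goal}, and hence Theorem~\ref{thm:sharp}. \hfill$\Box$

\end{document}
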